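# A short proof that the zeros of elliptic curve $L$-functions over function fields are generically independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha, Fiorilli and Jouve proved that, in Katz's families of quadratic twists and of pullbacks of an elliptic curve, the zeros of finitely many symmetric power $L$-functions are linearly independent for all but a power-saving proportion of the family. We give a short proof which uses no sieve, no Galois groups of $L$-functions, no big monodromy modulo $\ell$ and no Frobenius tori. By Cramer's rule, dependent zeros satisfy a relation with exponents $(\log q)^{O(1)}$. By a Fejér kernel and Deligne's theorem, each such relation is rare. The saving improves from $1/(7\delta+2)$ to $1/(\delta+2)$, where $\delta$ is the dimension of the monodromy group.

## 1. Introduction

### 1.1. The theorem

Let $P\in\mathbb R[T]$ have degree $N$, constant term $1$, and all its roots on the unit circle. Then $T^NP(1/T)=\varepsilon P(T)$ with $\varepsilon=\pm1$. This forces a factor $1+\varepsilon T$ if $N$ is odd, and a factor $1-T^2$ if $N$ is even and $\varepsilon=-1$. Removing the forced factor, if there is one, leaves the *reduced polynomial*
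$$\prod_j(1-z_jT)(1-z_j^{-1}T).$$
We call the $z_j$ the *free roots* of $P$. They are defined up to order and inversion.

A finite list of such polynomials is *dependent* if their free roots $z_1,\dots,z_r$, taken together, satisfy
$$z^n:=z_1^{n_1}\cdots z_r^{n_r}=1\qquad\text{for some } n\in\mathbb Z^r\setminus\{0\}.$$
This is what [CFJ] calls having a nontrivial relation. It means that $\pi$ and the arguments of the $z_j$ are linearly dependent over $\mathbb Q$.

Let $q$ be a power of a prime $p\ge5$. Let $E/\mathbb F_q(t)$ be an elliptic curve with nonconstant $j$-invariant and with multiplicative reduction at some finite place. Let $S\subset\mathbb A^1(\overline{\mathbb F}_q)$ be its set of finite points of bad reduction. Fix $k\ge1$, and consider either of the following families.

**Twists.** Let $U$ be the variety of squarefree polynomials $f$ of degree $d$ with no zero in $S$. Its dimension is $u=d+1$. Put $I=\{1,3,\dots,2k-1\}$ and
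$$L_m(f,T)=L(\operatorname{Sym}^mE_f,T),$$
where $E_f$ is the quadratic twist of $E$ by $f$.

**Pullbacks.** Let $C/\mathbb F_q$ be a smooth projective geometrically connected curve of genus $g$, and $D$ an effective divisor of degree $d\ge2g+3$. Let $U$ be the open subset of the Riemann–Roch space $\mathcal L(D)$ consisting of the functions with polar divisor $D$ that are étale over $S$. Its dimension is $u=d+1-g$. Put $I=\{1,\dots,k\}$ and
$$L_m(f,T)=\frac{L(\operatorname{Sym}^mE^f/\mathbb F_q(C),T)}{L(\operatorname{Sym}^mE/\mathbb F_q(t),T)},$$
where $E^f$ is the pullback of $E$ by $f$.

In both cases $L_m(f,T)\in1+T\mathbb Z[T]$, its degree $\nu_m$ is independent of $f$, and its inverse roots have modulus $q^{(m+1)/2}$. Call $f\in U(\mathbb F_q)$ *exceptional* if the list $\big(L_m(f,q^{-(m+1)/2}T)\big)_{m\in I}$ is dependent. Put
$$\nu=\sum_{m\in I}\nu_m,\qquad \delta=\frac12\sum_{m\in I}\nu_m\big(\nu_m+(-1)^m\big).$$

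**Theorem 1.** *In either family, if $d\ge12$, then*
$$\#\{f\in U(\mathbb F_q): f\text{ is exceptional}\}\le c\,q^{\,u-1/(\delta+2)}.$$
*The constant $c$ is unchanged when $\mathbb F_q$ is replaced by a finite extension. If $p>\nu+1$, it depends only on $\nu$.*

The main results of Cha, Fiorilli and Jouve [CFJ, Theorems 2.3 and 2.4] give the bound $O(q^{u-1/\gamma}\log q)$ with $\gamma=7\delta+2$, for large $p$, large $q$, and $d$ larger than an absolute constant. Theorem 1 contains both. The conventions compare as follows.

* In [CFJ] the degrees $\nu_m$ are regarded as functions of $d$ (or $D$) and $m$; see §5.3 there. In that language, our threshold $\nu+1$ and our constant $c(\nu)$ depend only on $d$ (or $D$) and $k$.
* Their twisting polynomials are required to be coprime to an auxiliary polynomial. Any of them outside our $U$ vanishes at a point of $S$. There are at most $|S|q^{u-1}$ of these, which does not affect the bound.
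* Their Theorem 2.3 mentions a general base curve, but its twisting family is defined over $\mathbb P^1$, as here. For other base curves see the remark ending §4.

### 1.2. Earlier proofs, and what is new

The proof in [CFJ] follows Kowalski [Ko08]. It starts from Katz's $\ell$-adic monodromy theorems and uses strong approximation to obtain big monodromy modulo many primes. It then counts conjugacy classes in finite orthogonal and symplectic groups, and applies a large sieve to show that most $L$-functions have large Galois group. Finally it excludes relations by the representation theory of Weyl groups.

Later work also uses a sieve; see [PG] and [BDKL] for other families. Zywina [Zy] obtains the saving $1/(2\delta+6)$, up to a logarithm, for $k=1$ in one-parameter families of twists.

The simplest alternative known to us was suggested by Katz and sketched for symplectic families in [Ko08, §7]. It uses Serre's theory of Frobenius tori, in the form given by Chin [Ch], to confine the exceptional Frobenius classes to a fixed proper subvariety. A uniform effective Chebotarev theorem for finite monodromy groups then gives a power saving. Kowalski also explains why equidistribution alone is insufficient: the matrices with dependent eigenvalues have measure zero, but they are dense.

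Our observation is that no fixed subvariety is needed. For each $q$, elementary linear algebra leaves only $(\log q)^{O(1)}$ relations to exclude. A power saving for each of them can be obtained directly on the compact group, and it absorbs their number. We use one prime $\ell$, and no monodromy computation beyond the Zariski closure. Positivity handles the disconnectedness of the orthogonal groups.

This argument occupies §2. Sections 3 and 4 check its hypotheses. The deep inputs, namely Deligne's Riemann hypothesis and Katz's monodromy theorems, are also inputs to [CFJ]. Unlike the sieve, the argument says nothing about Galois groups.

The ingredients have precedents. Reading relations from valuations is the idea behind Serre's Frobenius tori, and Lemma 3 is an easy case of known bounds for multiplicative relations [LP]. For other effective forms of Deligne's equidistribution theorem, see [KS, Chapter 9] and [FLX].

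## 2. The main argument

Write $q=p^a$. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Let $G=G_1\times\dots\times G_k$, where each $G_i$ is $\mathrm O(\nu_i)$ or $\mathrm{Sp}(\nu_i)$ with $\nu_i\ge3$. Put $\nu=\sum\nu_i$ and $\delta=\dim G$.

Let $U/\mathbb F_q$ be smooth and geometrically connected of dimension $u$, and write $\overline U=U\otimes\overline{\mathbb F}_q$. Let
$$\rho=(\rho_i):\pi_1(U)\longrightarrow G(\overline{\mathbb Q}_\ell)$$
be an $\ell$-adic representation. We make three assumptions.

**(M)** The Zariski closure of $\rho(\pi_1(\overline U))$ contains the identity component $G^\circ$.

**(W)** There are integers $1\le w_i\le w$ such that, for every finite extension $\mathbb F_Q/\mathbb F_q$ and every $x\in U(\mathbb F_Q)$, the polynomial $\det(1-Q^{w_i/2}T\rho_i(\mathrm{Fr}_x))$ has integer coefficients and inverse roots of modulus $Q^{w_i/2}$.

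**(B)** There is $B\ge1$ such that $\sum_j\dim H^j_c(\overline U,\pi\circ\rho)\le B\dim\pi$ for every algebraic representation $\pi$ of $G$.

Such a $B$ always exists, as we recall in §3. In this section, implied constants depend only on $\nu$ and $w$.

**Theorem 2.** *The number of $x\in U(\mathbb F_q)$ for which the list $\big(\det(1-T\rho_i(\mathrm{Fr}_x))\big)_i$ is dependent is*
$$\ll B\,a^{\nu^3}q^{\,u-1/(\delta+1)}\ll B\,q^{\,u-1/(\delta+2)}.$$

### 2.1. A relation can be taken short

**Lemma 3.** *Let $z_1,\dots,z_r$ lie in a number field $L$ of degree at most $\Delta$. Suppose that all their conjugates have modulus $1$, and that all $p^bz_j^{\pm1}$ are algebraic integers for some integer $b\ge1$. If the $z_j$ are multiplicatively dependent, then $z^n=1$ for some $n\in\mathbb Z^r$ with*
$$0<\max_j|n_j|\le c(r,\Delta)\,b^r.$$

*Proof.* The $z_j$ are units away from $p$. Consider the integer matrix $(\operatorname{ord}_{\mathfrak p}z_j)$, with rows indexed by the primes $\mathfrak p\mid p$ of $L$. Its entries are at most $\Delta b$ in absolute value. A relation gives a nonzero vector in its kernel, so its rank $s$ is less than $r$.

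By Cramer's rule, the kernel contains a nonzero vector $n'$ whose entries are $0$ or $s\times s$ minors, up to sign. Thus $|n'_j|\le r!(\Delta b)^r$. The number $z^{n'}$ is a unit all of whose conjugates have modulus $1$, so it is a root of unity by Kronecker's theorem. Its order $N$ satisfies $\varphi(N)\le\Delta$, and hence is bounded in terms of $\Delta$. Take $n=Nn'$. ∎

### 2.2. Averaging a nonnegative polynomial

Let $K$ be the maximal compact subgroup of $G(\mathbb C)$ with factors $\mathrm O(\nu_i,\mathbb R)$ or $\mathrm{USp}(\nu_i)$. Give it Haar measure of mass $1$. By (W), for $x\in U(\mathbb F_q)$ the semisimple part of $\rho(\mathrm{Fr}_x)$ lies in a compact subgroup. It is therefore conjugate to an element $\theta_x\in K$.

**Lemma 4.** *Let $F\ge0$ be a class function on $K$ given by a polynomial of degree at most $e$ in the matrix entries, where $e\ge1$. Then*
$$q^{-u}\sum_{x\in U(\mathbb F_q)}F(\theta_x)\ll\int_KF+B\,q^{-1/2}e^{\delta/2}\,\|F\|_2 .$$

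*Proof.* Let $R_e$ be the space of functions on $K$ given by polynomials of degree at most $e$. The Hilbert function of the $\delta$-dimensional affine variety $G$ gives $\dim R_e\ll e^\delta$.

The space $R_e$ is stable under left and right translation. By the Peter–Weyl theorem, it is the sum of the spaces of matrix coefficients of a finite set $\Pi$ of irreducible representations. These extend to algebraic representations of $G$. Hence
$$F=\sum_{\pi\in\Pi}c_\pi\operatorname{tr}\pi,\qquad \sum_{\pi\in\Pi}|c_\pi|^2=\|F\|_2^2,\qquad \sum_{\pi\in\Pi}(\dim\pi)^2=\dim R_e\ll e^\delta. \tag{1}$$

At most $2^k$ of the $\pi$ are trivial on $G^\circ$, and they are characters with values $\pm1$. Since $F\ge0$, their coefficients satisfy $|c_\pi|\le\int_KF$. Together they contribute at most $2^k|U(\mathbb F_q)|\int_KF$ to $\sum_xF(\theta_x)$.

Any other $\pi$ has no $G^\circ$-invariants or coinvariants, because $G^\circ$ is normal and reductive. By (M), $H^{2u}_c(\overline U,\pi\circ\rho)=0$. The sheaf $\pi\circ\rho$ is pure of weight $0$. By Deligne's theorem [De, §3.3], the Frobenius eigenvalues on its $H^j_c$ have modulus at most $q^{j/2}$. The trace formula and (B) give
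$$\Big|\sum_{x\in U(\mathbb F_q)}\operatorname{tr}\pi(\theta_x)\Big|\le B\,(\dim\pi)\,q^{u-1/2}.$$
By Cauchy–Schwarz and (1), these $\pi$ contribute $O(Bq^{u-1/2}e^{\delta/2}\|F\|_2)$.

The same reasoning for the trivial representation gives $|U(\mathbb F_q)|\le q^u+Bq^{u-1/2}$. Since $\int_KF\le\|F\|_2$, the lemma follows. ∎

### 2.3. Proof of Theorem 2

The group $K$ has at most $2^k$ components. Fix one of them, $X$. It suffices to count the points $x$ with $\theta_x\in X$.

For $\theta=(\theta_i)\in X$, the forced factor of each $\det(1-T\theta_i)$ depends only on $X$. The free roots of these polynomials form a point $z(\theta)$ of the torus $\mathbb T^r=(S^1)^r$, where $r\le\nu/2$. This point is well defined up to the finite group $W$ generated by inverting coordinates and permuting the coordinates within each of the $k$ blocks.

Let $\psi\ge0$ be a $W$-invariant trigonometric polynomial on $\mathbb T^r$, of degree at most $e$ in each variable, where $e\ge1$. Define a class function by $F_\psi(\theta)=\psi(z(\theta))$ on $X$ and $F_\psi=0$ off $X$. It has two properties.

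**(i)** $\int_KF_\psi\ll\int_{\mathbb T^r}\psi$, where $\mathbb T^r$ has mass $1$.

Indeed, by Weyl's integration formula the free roots have a bounded density. The densities for $\mathrm{USp}$ and for both components of $\mathrm O$ are listed in [KS, §5.0].

**(ii)** $F_\psi$ is a polynomial of degree $O(e)$ in the matrix entries.

Indeed, $\psi$ is a polynomial in the $y_j=z_j+z_j^{-1}$, symmetric in each block. It is therefore a polynomial of degree at most $re$ in the elementary symmetric functions of the blocks. These are fixed linear combinations of the coefficients of the reduced polynomials $\prod_j(1-y_jT+T^2)$. On $X$ they are thus fixed linear combinations of the coefficients of the $\det(1-T\theta_i)$. Finally, the indicator function of $X$ is $\prod_i(1\pm\det\theta_i)/2$ for suitable signs.

*One relation.* Fix $n\in\mathbb Z^r$ with $0<\max_j|n_j|\le H$. For an integer $M\ge1$, take the symmetrized Fejér kernel
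$$\psi(z)=\sum_{\sigma\in W}\Big|\frac1M\sum_{h=1}^M(\sigma z)^{hn}\Big|^2 .$$
It has degree at most $MH$ in each variable, and $0\le\psi\le|W|$. Also $\psi(z)\ge1$ whenever $z^n=1$. Since $n\ne0$, orthogonality gives $\int\psi=|W|/M$.

By (i), both $\int_KF_\psi$ and $\|F_\psi\|_2^2$ are $O(1/M)$. By (ii) and Lemma 4,
$$q^{-u}\,\#\{x:\theta_x\in X,\ z(\theta_x)^n=1\}\ll \frac1M+B\,q^{-1/2}(MH)^{\delta/2}M^{-1/2}.$$
Taking $M=\lceil q^{1/(\delta+1)}\rceil$ gives
$$\#\{x:\theta_x\in X,\ z(\theta_x)^n=1\}\ll B\,H^{\delta/2}q^{\,u-1/(\delta+1)}. \tag{2}$$

*All relations.* By (W), each coordinate of $z(\theta_x)$, and its inverse, is $q^{-w_i/2}$ times a root of a monic integer polynomial of degree $\nu_i$ whose roots all have modulus $q^{w_i/2}$. So Lemma 3 applies with $\Delta=2\cdot\nu!$ and $b=aw$.

Every $x$ being counted therefore satisfies a relation with $\max_j|n_j|\le H$, where $H\ll a^r$. Summing (2) over the $O(H^r)$ possible vectors $n$ bounds the number of such $x$ by
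$$O\big(B\,a^{r(r+\delta/2)}q^{\,u-1/(\delta+1)}\big).$$
Since $r(r+\delta/2)\le\nu^3$ and $a\le\log_2q$, both bounds of Theorem 2 follow. ∎

## 3. The constant $B$

Part (a) below is the argument of [KS, Theorem 9.2.6]. Part (b) follows [K01] and [Ko06, §4]. It is needed only for the last sentence of Theorem 1.

**Lemma 5.** *(a) Condition (B) holds with a constant depending only on $\overline U$ and the restriction of $\rho$ to $\pi_1(\overline U)$.*

*(b) Assume (W). Suppose that $\overline U$ is the complement of a hypersurface of degree at most $h$ in $\mathbb A^u$, that $p>\nu+1$, and that $\ell$ is a primitive root modulo $p$. Then $B$ can be taken to depend only on $u$ and $h$.*

*Proof.* (a) The compact $\ell$-adic group $\Gamma=\rho(\pi_1(\overline U))$ has an open normal pro-$\ell$ subgroup. Let $Y\to\overline U$ be the corresponding finite étale cover. A pro-$\ell$ group acts unipotently in characteristic $\ell$. Hence, on $Y$, the reduction of a lattice in $\pi\circ\rho$ is a successive extension of $\dim\pi$ constant sheaves of rank one. It follows that
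$$\dim H_c^j(\overline U,\pi\circ\rho)\le\dim H_c^j(Y,\pi\circ\rho)\le(\dim\pi)\dim H^j_c(Y,\mathbb F_\ell).$$

(b) By (W) and the density of Frobenius classes, a constant twist of $\rho_i$ has all its characteristic polynomials in $\mathbb Q_\ell[T]$. So the elements of $\Gamma$ have characteristic polynomials in $\mathbb Q_\ell[T]$. A primitive $p$-th root of unity has degree $p-1>\nu$ over $\mathbb Q_\ell$, so $\Gamma$ has no element of order $p$. As $\Gamma$ has an open pro-$\ell$ subgroup, its profinite order is prime to $p$.

Let $\mathcal V$ be any lisse sheaf on $\overline U$ with monodromy of order prime to $p$. Put $\beta(\overline U,\mathcal V)=\sum_j\dim H^j(\overline U,\mathcal V)$. We use three standard facts.

* The Euler characteristic satisfies $\chi(\overline U,\mathcal V)=\chi(\overline U)\operatorname{rank}\mathcal V$ [Il, §2].
* The integer $|\chi(\overline U)|$ is bounded in terms of $u$ and $h$ [K01].
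* The group $H^j(\overline U,\mathcal V)$ vanishes for $j>u$, because $\overline U$ is affine. For $j<u$ it injects into $H^j(\overline U\cap Z,\mathcal V)$, where $Z$ is a general hyperplane [K93, Corollary A.5].

Together they give
$$\beta(\overline U,\mathcal V)\le|\chi(\overline U)|\operatorname{rank}\mathcal V+2\beta(\overline U\cap Z,\mathcal V).$$
Induction on $u$, starting from a point, gives $\beta(\overline U,\mathcal V)\le c(u,h)\operatorname{rank}\mathcal V$. Apply this to the dual of $\pi\circ\rho$ and use Poincaré duality. ∎

## 4. Proof of Theorem 1

Choose a prime $\ell$ which is a primitive root modulo $p$. We use the same geometric input as [CFJ].

**Theorem (Katz).** *In either family, for each $m\in I$ there is a representation $\rho_m:\pi_1(U)\to G_m(\overline{\mathbb Q}_\ell)$, where $G_m=\mathrm O(\nu_m)$ for odd $m$ and $G_m=\mathrm{Sp}(\nu_m)$ for even $m$, such that*
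$$L_m(f,T)=\det\big(1-Q^{(m+1)/2}T\rho_m(\mathrm{Fr}_f)\big)$$
*for every finite extension $\mathbb F_Q/\mathbb F_q$ and every $f\in U(\mathbb F_Q)$. If $d\ge3$ and $\nu_m\ge9$, the Zariski closure of $\rho_m(\pi_1(\overline U))$ contains $G_m^\circ$.*

For pullbacks, this is [K05, 7.3.12, Theorems 7.3.14 and 7.3.16]. For twists, the representations are constructed in [K02, §5.2]; note that odd symmetric powers commute with quadratic twisting. Katz's monodromy statement for twists is recorded in [CFJ, Theorem 5.1], and the appendix verifies it in the stated range of $d$.

Put $\rho=(\rho_m)_{m\in I}$ and $G=\prod_{m\in I}G_m$. Then $\dim G=\delta$, and (W) holds with $w=2k$. To check (M), we show that the factors of $G$ have different Lie algebras.

**The degrees are distinct within each parity.** Let $A$ be an elliptic curve with nonconstant $j$-invariant over the function field of a curve of genus $g$. Since $p\ge5$, its Tate module $V$ is tamely ramified. The Grothendieck–Ogg–Shafarevich formula gives, for $m\ge1$,
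$$\deg L(\operatorname{Sym}^mA,T)=(2g-2)(m+1)+\sum_yc_m(A,y). \tag{3}$$
Here $y$ runs over geometric points, and $c_m(A,y)$ is the codimension of the inertia invariants in $\operatorname{Sym}^mV$. Put $c_{-1}=c_0=0$. Using the right side of (3) for these indices gives $\nu_{-1}=0$ and, for pullbacks, $\nu_0=2g$.

Set $e_m=c_{m+2}-c_m$. We claim that $0\le e_m(A,y)\le2$ for $m\ge-1$. Let $\tau\in\mathrm{SL}(V)$ topologically generate the image of inertia.

* If $\tau$ is semisimple, its eigenvalues on $\operatorname{Sym}^{m+2}V$ are those on $\operatorname{Sym}^mV$ together with two more. So $0\le e_m\le2$. In particular $e_m=2$ if $\tau=-1$ and $m$ is odd.
* Otherwise $\tau$ acts on $\operatorname{Sym}^mV$, for $m\ge0$, as a single Jordan block with eigenvalue $(\pm1)^m$. So $1\le e_m\le2$. This case includes multiplicative reduction.

For twists, $\tau=-1$ at each of the $d$ zeros of $f$, while inertia at the points of $S$ is unchanged. For odd $m$, formula (3) gives
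$$\nu_{m+2}-\nu_m\ge2d-4+\sum_{s\in S}e_m(E,s). \tag{4}$$
For pullbacks, each $s\in S$ has $d$ unramified preimages, and the point $\infty$ subtracts at most $2$. So
$$\nu_{m+2}-\nu_m\ge(d-1)\sum_{s\in S}e_m(E,s)-2. \tag{5}$$
Since $S$ contains a multiplicative point and $d\ge12$, both right sides are at least $9$. Thus $\nu_m\ge9$ for all $m\in I$, and the $\nu_m$ with $m$ of a given parity are distinct.

**Condition (M).** It follows that the Lie algebras $\mathfrak g_m$ of the $G_m$ are simple and pairwise nonisomorphic. Let $\mathfrak h\subset\prod\mathfrak g_m$ be the Lie algebra of the Zariski closure of $\rho(\pi_1(\overline U))$. By Katz's theorem, $\mathfrak h$ surjects onto each $\mathfrak g_m$. Each $\mathfrak g_m$ is therefore a composition factor of $\mathfrak h$, so $\dim\mathfrak h\ge\sum\dim\mathfrak g_m$. This proves (M).

Theorem 2 and Lemma 5(a) now give the bound of Theorem 1, with a constant unchanged by extension of $\mathbb F_q$.

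**Uniformity.** Taking $m=-1$ in (4) or (5) bounds $d$ and $|S|$ in terms of $\nu$. Also $k\le\nu$, $g\le d$ and $u\le d+1$. The complement of $\overline U$ in $\mathbb A^u$ is a hypersurface, described as follows.

* For twists, it is cut out by the product of the leading coefficient, the discriminant, and the values $f(s)$ for $s\in S$.
* For pullbacks, it is the union of the hyperplanes $\mathcal L(D-y)$, for $y$ in the support of $D$, and of $|S|$ translates of the cone of sections of $\mathcal O(D)$ with a multiple zero. This is the cone over the dual hypersurface of $C$ embedded by $|D|$, which has degree at most $2d+2g-2$.

In both cases the degree is bounded in terms of $\nu$. If $p>\nu+1$, Lemma 5(b) therefore bounds $B$, and hence $c$, in terms of $\nu$. ∎

**Remark.** Katz [K02] also defines twist families over a curve of genus $g\ge1$, parametrized by an open subset of $\mathcal L(D)$. The proof above applies to them, with $u=\dim\mathcal L(D)$, whenever his monodromy theorem does; the right side of (4) only increases by $4g$. The bound $q^{d+1-1/\gamma}\log q$ printed in [CFJ, Theorem 2.3] is trivial for these families, since $\dim\mathcal L(D)\le d$.

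## Appendix. The range of $d$ in Katz's theorem for twists

This appendix concerns only the input shared with [CFJ]. That paper quotes the monodromy theorem for twists with no lower bound on $d$, whereas the general theorems of [K02] take $d$ large in terms of the sheaf being twisted. For completeness we check that $d\ge3$ suffices, by Katz's moment method [K04, K05].

Fix an odd $m$. Let $\mathcal F$ be the middle extension sheaf attached to $\operatorname{Sym}^mE$, normalized to have weight $0$. It is tame, self-dual, and geometrically irreducible of rank $m+1$ [De, 3.5.5]. Let $\mathcal G\subset\mathrm O(\nu_m)$ be the Zariski closure of $\rho_m(\pi_1(\overline U))$. It is reductive [De, 3.4.1].

Larsen's alternative [K04, Theorem 1.1.6] states that a reductive subgroup of $\mathrm O(N)$ whose invariants in the fourth tensor power have dimension $3$ is finite or contains $\mathrm{SO}(N)$.

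*The fourth moment.* Let $\mathbb F_Q$ run over the finite extensions of $\mathbb F_q$, with quadratic character $\chi$. Let $\alpha(x)$ be the trace function of $\mathcal F$. It is real and bounded, and irreducibility gives $Q^{-1}\sum_x\alpha(x)^2\to1$. For $\deg f\le d$ put
$$\Sigma(f)=Q^{-1/2}\sum_{x\in\mathbb F_Q}\alpha(x)\chi(f(x)).$$
For $f\in U(\mathbb F_Q)$, the trace formula gives $\operatorname{tr}\rho_m(\mathrm{Fr}_f)=-\Sigma(f)+O(Q^{-1/2})$. Every quadratic twist of $\mathcal F$ is tame and irreducible of rank at least $2$, so Deligne's theorem gives $\Sigma(f)=O(1)$ for all $f$ of degree at most $d$.

For uniformly random $f$ of degree at most $d$, the variables $\chi(f(x))$ have mean $0$ and variance $1-1/Q$. Any four of them are independent, since $d\ge3$. Hence the mean of $\Sigma(f)^4$ tends to $3$.

A proportion $O(1/Q)$ of the $f$ lie outside $U$, so the mean of $(\operatorname{tr}\rho_m(\mathrm{Fr}_f))^4$ over $U(\mathbb F_Q)$ also tends to $3$. By the trace formula and Deligne's theorem, the limit superior of this mean is the dimension of the $\mathcal G$-invariants in $\rho_m^{\otimes4}$. That dimension is therefore $3$.

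*The group is infinite.* Over $\overline{\mathbb F}_q$, fix a squarefree $f_0$ of degree $d-1$ with no zero in $S$. Let $\mathcal F'$ be the quadratic twist of $\mathcal F$ by $f_0$. The restriction of $\rho_m$ to the line $\lambda\mapsto(\lambda-t)f_0(t)$ is the middle convolution $\mathcal H$ of $\mathcal F'$ with the quadratic character.

At a finite point with inertia group $J$, one has [K96, Corollary 3.3.6]
$$\mathcal H/\mathcal H^J\simeq(\mathcal F'/\mathcal F'^J)\otimes\chi,$$
where $\chi$ now denotes the quadratic character of $J$. At a zero of $f_0$, the group $J$ acts on $\mathcal F'$ by the scalar $\chi$. So $\mathcal H/\mathcal H^J$ is nonzero and $J$ acts trivially on it. Thus $J$ acts on $\mathcal H$ unipotently and nontrivially, and $\mathcal G$ is infinite. Hence $\mathcal G\supset\mathrm{SO}(\nu_m)$. ∎
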